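# The true run is the least run: a short proof of stochastic high-quality synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor and Kupferman proved that a transducer maximizing the expected value of an LTL[F] formula exists and can be computed in doubly exponential time, and that the decision problem is 2EXPTIME-complete. We give a short proof that uses no result about ω-automata. Among all locally consistent ways of assigning values to subformulas along a word, the correct one is eventually lexicographically least. This observation replaces the acceptance condition and reduces synthesis to optimal stopping. We also prove the lower bound and the extensions to almost-sure thresholds and environment assumptions.

## 1. The theorem and its history

Let $I$ and $O$ be disjoint finite sets of input and output signals, and let $\Sigma=2^{I\cup O}$. Formulas of LTL[F] are built from signals, the operators $\mathsf X$ and $\mathsf U$, and functions $g:[0,1]^k\to[0,1]$ from a set F. The constants True and False count as functions with $k=0$. On a word $w=a_0a_1\cdots\in\Sigma^\omega$, the values at position $m$ are

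$$
\begin{aligned}
[\![p]\!]_m&=1\text{ if }p\in a_m,\text{ and }0\text{ otherwise},\\
[\![g(\psi_1,\dots,\psi_k)]\!]_m&=g([\![\psi_1]\!]_m,\dots,[\![\psi_k]\!]_m),\\
[\![\mathsf X\psi]\!]_m&=[\![\psi]\!]_{m+1},\\
[\![\psi\,\mathsf U\,\chi]\!]_m&=\sup_{k\ge m}\ \min\big([\![\psi]\!]_m,\dots,[\![\psi]\!]_{k-1},[\![\chi]\!]_k\big).
\end{aligned}
$$

We assume that F contains the Boolean connectives $1-x$, $\min$ and $\max$, so the logic includes LTL. For the time bound only, we assume that the functions map rationals to rationals and can be evaluated in polynomial time.

Fix a formula $\varphi$. The *quality* of $w$ is $Q=[\![\varphi]\!]_0$, a Borel function of $w$.

In each round the controller picks an *action*, which is a map from $2^I$ to $2^O$. An input is then drawn uniformly and independently of the past. The letter of the round is the union of this input and its image. If outputs must be chosen before the current input is seen, allow only constant maps; all proofs below cover both conventions. We write $c(a)$ for the probability that action $c$ produces letter $a$.

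A *strategy* chooses actions from the history, possibly using randomness and unbounded memory. A *transducer* is a deterministic finite-memory strategy.

**Theorem (Almagor and Kupferman [1]).** *Some transducer maximizes $\mathbb E[Q]$ over all strategies. Such a transducer and the maximum can be computed in doubly exponential time. Deciding whether the maximum is at least a given rational is 2EXPTIME-complete.*

### Previous proofs

The proof in [1] starts from the translation of LTL[F] to Büchi automata by Almagor, Boker and Kupferman [2]. It takes a deterministic parity automaton for each possible value and forms their product. It then uses the theory of parity Markov decision processes (MDPs) to assign rewards, and solves a mean-payoff MDP.

The lightest earlier route I know combines [2] with the work of Courcoubetis and Yannakakis on limit-determinization and on rewards for ω-regular events [3, 4]. Modern forms of limit-determinization appear in [5, 6]. This route avoids full determinization, but it still needs:

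- a generalized Büchi condition and its correctness proof;
- the subset and breakpoint constructions;
- a proof that the remaining nondeterminism can be resolved without foresight;
- an end-component analysis of the product.

The direct translations in [7, 8] concern Boolean logics. The recent approach through finite-word automata in [9] concerns Markov chains without a controller.

### What is new

The contribution is the proof. A linear order on the states of the tableau replaces its acceptance condition (Lemma 1). All reasoning about eventualities then reduces to one test on finite words,

$$S\cap uT=\{\min uT\},$$

whose soundness and completeness take a paragraph each (Lemma 2). All satisfaction values are handled at once. To my knowledge, this test and the resulting proof are new. Sections 2–4 contain the whole upper bound, starting from the semantics above.

Several ingredients are borrowed. The tableau is that of [10, 2], read backwards as in [11]. Preugschat and Wilke [12] use the least-fixed-point property of the true run, and the persistence of deviations from it, to verify a Büchi condition. The plan of playing for a while and then committing comes from [3, 4], as does the recurrence argument in Lemma 3(b). The lower bound is a variant of the standard encodings of alternating machines, as in [4].

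### Tools

Besides König's lemma and Fatou's lemma, the upper bound uses two textbook facts.

**Repeated trials.** Suppose each trial in a sequence succeeds with conditional probability at least $\varepsilon>0$, given the past. Then almost surely there are finitely many trials or infinitely many successes. Indeed, $k$ specified consecutive trials all take place and fail with probability at most $(1-\varepsilon)^k$.

**Optimal stopping.** In a finite MDP, let the player be allowed to stop in designated states $s$ and collect $r(s)\in[0,1]$. Never stopping pays $0$. Then one deterministic memoryless policy attains the optimal value $v(s)$ from every state $s$. For rational data, the policy and $v$ are computable in polynomial time. Moreover, $v(s)\ge r(s)$ wherever stopping is allowed, and no action increases $v$ in expectation. This is maximal reachability [13, §10.6.1]: let stopping lead to a goal with probability $r(s)$, and to a sink otherwise.

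## 2. The least run

For each subformula define a finite set containing all its possible values:

$$V_p=\{0,1\},\quad V_{g(\psi_1,\dots,\psi_k)}=g(V_{\psi_1}\times\dots\times V_{\psi_k}),\quad V_{\mathsf X\psi}=V_\psi,\quad V_{\psi\mathsf U\chi}=V_\psi\cup V_\chi .$$

By induction, $|V_\psi|\le 2^{|\psi|}$. List the subformulas of $\varphi$ so that each comes after its proper subformulas. Let $T=\prod_\psi V_\psi$, **ordered lexicographically**. Its elements are called *types*.

A letter $a$ and the type $t$ of the next position determine the type $s=at$ of the current position:

$$
\begin{aligned}
s(p)&=1\text{ if }p\in a,\text{ and }0\text{ otherwise},\\
s(g(\psi_1,\dots,\psi_k))&=g(s(\psi_1),\dots,s(\psi_k)),\\
s(\mathsf X\psi)&=t(\psi),\\
s(\psi\,\mathsf U\,\chi)&=\max\big(s(\chi),\ \min(s(\psi),\,t(\psi\,\mathsf U\,\chi))\big).
\end{aligned}
$$

Finite words act on $T$ by composition: $(uu')t=u(u't)$. We write $uS$ and $u^{-1}S$ for the image and preimage of $S\subseteq T$. We also write $w[j,m)=a_j\cdots a_{m-1}$.

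A *run* on $w$ is a sequence $\rho$ of types with $\rho_m=a_m\rho_{m+1}$ for all $m\ge0$. The actual values $\tau_m(\psi)=[\![\psi]\!]_m$ form a run, the *true run*. Runs have two basic properties.

**(R1)** *There are at most $|T|$ runs on $w$.* Two runs that agree at some position agree at all earlier ones. So distinct runs differ at all large positions.

**(R2)** *For each $m$ and all large $k$, we have $w[m,k)T=\{\rho_m:\rho\text{ is a run on }w\}$.* The sets on the left decrease with $k$, so they stabilize, and they contain the set on the right. If $t$ lies in all of them, König's lemma gives a sequence $t=\rho_m,\rho_{m+1},\dots$ obeying the recurrence. The recurrence extends it back to position $0$.

**Lemma 1.** *If $\rho\ne\tau$ is a run on $w$, then $\tau_m<\rho_m$ for all large $m$.*

*Proof.* Let $\xi$ be the first subformula on which the two runs differ at some position. Signals, function applications and $\mathsf X$-formulas are determined by the word and by earlier subformulas. So $\xi=\psi\,\mathsf U\,\chi$, and both $\rho_m(\xi)$ and $\tau_m(\xi)$ solve

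$$x_m=\max\big(\tau_m(\chi),\ \min(\tau_m(\psi),x_{m+1})\big).$$

Unfolding this equation gives $x_m\ge\min(\tau_m(\psi),\dots,\tau_{k-1}(\psi),\tau_k(\chi))$ for all $k\ge m$. Hence $\rho_m(\xi)\ge\tau_m(\xi)$ for all $m$. The inequality is strict somewhere. Equality at $m+1$ implies equality at $m$, so it is strict from then on. All earlier coordinates agree, which proves the claim. ∎

Say that a nonempty word $u$ **selects** a set $S\subseteq T$ if $S\cap uT=\{\min uT\}$.

For example, take $\varphi=\mathrm{True}\,\mathsf U\,p$ and write types as pairs $(t(p),t(\varphi))$. The word $\emptyset^\omega$ has two runs, both constant: the true run $(0,0)$, and the run $(0,1)$, which postpones $p$ forever. The set $\{t:t(\varphi)=1\}$ is selected by the letter $\{p\}$ but by no word $\emptyset^k$.

**Lemma 2.** *Let $w$ be any word, with true run $\tau$.*

*(a) Let $S\subseteq T$. If, for infinitely many $m$, some $w[m,k)$ selects $w[0,m)^{-1}S$, then $\tau_0\in S$.*

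*(b) There is a $j$ such that, for every $m\ge j$, some $w[m,k)$ selects $w[j,m)^{-1}\{\tau_j\}$.*

*Proof.* (a) Selected sets are nonempty, so $S$ meets $w[0,m)T$ for infinitely many $m$. By (R2), some run $\rho$ has $\rho_0\in S$. Thus $\rho_m\in w[0,m)^{-1}S$ for every $m$. Whenever $u=w[m,k)$ selects this set, we get $\rho_m=\min uT\le\tau_m$, because both $\rho_m$ and $\tau_m$ lie in $uT$. This happens infinitely often, so $\rho=\tau$ by Lemma 1.

(b) By (R1) and Lemma 1, choose $j$ such that $\tau_m<\rho_m$ for all runs $\rho\ne\tau$ and all $m\ge j$. Given $m\ge j$, take a nonempty $u=w[m,k)$ as in (R2). Then $\min uT=\tau_m$. An element $\rho_m$ of $uT$ lies in $w[j,m)^{-1}\{\tau_j\}$ exactly when $\rho_j=\tau_j$, that is, exactly when $\rho=\tau$. ∎

## 3. Sets that the controller can enforce

Let $\mathcal U$ be a family of subsets of $T$. We define safety relative to $\mathcal U$.

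- An action $c$ is *safe at $S$* if $a^{-1}S\in\mathcal U$ whenever $c(a)>0$.
- A word $b_1\cdots b_l$ is *safe at $S$* if each $b_i$ can be produced by an action that is safe at $(b_1\cdots b_{i-1})^{-1}S$.

Call $\mathcal U$ **closed** if every $S\in\mathcal U$ is selected by some word that is safe at $S$.

Start with the family of all subsets of $T$. Repeatedly delete a set that has no safe selecting word relative to the current family. The final family $\mathcal W$ is closed. Enlarging a family preserves safety, so no member of a closed family is ever deleted. Hence $\mathcal W$ contains every closed family.

Finding a safe selecting word for $S$ is a graph search. The vertices are the maps $h:T\to T$. There is an edge from $h$ to $h\circ a$ whenever the one-letter word $a$ is safe at $h^{-1}S$. We seek a nonempty path from the identity to a map $h$ with $S\cap hT=\{\min hT\}$. For each $S\in\mathcal W$, this gives a selecting word $u_S$ of length at most $|T|^{|T|}$ that is safe at $S$ relative to $\mathcal W$.

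**Lemma 3.**

*(a) For every $S\in\mathcal W$, some transducer ensures $\tau_0\in S$ almost surely.*

*(b) Under any strategy, almost surely, for all large $m$ there is an $S\in\mathcal W$ with $w[0,m)S=\{\tau_0\}$.*

*Proof.* (a) The transducer keeps a current set, initially $S$, and replaces it by its preimage under each letter produced. From the current set $S'$, it attempts to produce $u_{S'}$ by playing the corresponding safe actions. When the word is complete, or a wrong letter appears, it begins a new attempt from the new current set. That set is in $\mathcal W$ by safety.

The transducer need only remember $S'$ and a position in $u_{S'}$. There are finitely many words $u_{S'}$, so the success probabilities of the attempts are bounded away from $0$. Almost surely infinitely many attempts succeed, and Lemma 2(a) gives $\tau_0\in S$.

(b) Let $c_m$ be the action played in round $m$. Fix a position $j$, a type $t$, a set $S$, an action $c$, and a letter $a$ with $c(a)>0$. Call round $m\ge j$ a trial if $w[j,m)^{-1}\{t\}=S$ and $c_m=c$. Whether a round is a trial is known before its letter is drawn. So almost surely, if there are infinitely many trials, then infinitely many of them produce $a$. There are only countably many tuples $(j,t,S,c,a)$, so almost every play has this property for all of them.

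Fix such a play and take $j$ from Lemma 2(b). For $m\ge j$ put $S_m=w[j,m)^{-1}\{\tau_j\}$. Let $\mathcal U$ be the family of sets that occur infinitely often in this sequence.

For all large $m$, the pair $(S_m,c_m)$ occurs infinitely often. By the property above, $c_m$ is then safe at $S_m$ relative to $\mathcal U$. Hence, for all large $m$, every word $w[m,k)$ is safe at $S_m$, and by Lemma 2(b) one of these words selects $S_m$. So $\mathcal U$ is closed, and $S_m\in\mathcal U\subseteq\mathcal W$ for all large $m$. Finally, $S_m$ contains $\tau_m$, so $w[0,m)S_m=\{w[0,j)\tau_j\}=\{\tau_0\}$. ∎

## 4. The upper bound

Consider the MDP whose states are the functions $f:T\to V_\varphi$. Action $c$ draws a letter $a$ with probability $c(a)$ and moves from $f$ to $f\circ a$. The initial state is $f_0(t)=t(\varphi)$. After $m$ rounds the state is $f_m=f_0\circ w[0,m)$, so

$$Q=f_0(\tau_0)=f_m(\tau_m).$$

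Allow stopping in every state, with reward

$$r(f)=\max_{S\in\mathcal W}\ \min_{t\in S}f(t).$$

This is well defined: $\mathcal W$ is nonempty by Lemma 3(b), and its members are nonempty because they are selected. Let $v$ be the optimal value of this stopping problem.

**A transducer achieves $v(f_0)$.** Follow an optimal memoryless policy. If it stops at $f_m$, switch to the transducer of Lemma 3(a) for a set $S$ attaining $r(f_m)$. Applied to the remaining word, that lemma gives $\tau_m\in S$ almost surely, so $Q=f_m(\tau_m)\ge r(f_m)$. If the policy never stops, we still have $Q\ge0$. Hence $\mathbb E[Q]\ge v(f_0)$.

**No strategy does better.** The function $f_m$ is constantly equal to $Q$ on the set given by Lemma 3(b). So under any strategy, almost surely,

$$Q\le r(f_m)\quad\text{for all large }m.\tag{1}$$

We have $r\le v$, and no action increases $v$ in expectation. Fatou's lemma therefore gives

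$$\mathbb E[Q]\le\mathbb E\big[\liminf_m v(f_m)\big]\le\liminf_m\mathbb E[v(f_m)]\le v(f_0).\tag{2}$$

**Running time.** Let $n=|\varphi|+|I|+|O|$. Then $|T|\le2^{n^2}$, and there are at most $2^{n2^n}$ actions. Computing $\mathcal W$ takes at most $2^{|T|}$ deletions. The search graphs and the MDP have at most $|T|^{|T|}$ vertices. The numbers in the sets $V_\psi$ come from at most $n$ levels of polynomial-time evaluations, so they have $2^{2^{O(n)}}$ bits. The total time is $2^{2^{O(n^2)}}$, which is doubly exponential. ∎

For LTL we have $|T|\le2^n$, and the time is $2^{2^{O(n)}}$. The proof in [1] quotes automata of size $2^{2^{O(n)}}$ for all of LTL[F]. That finer estimate is not part of the theorem's statement, and I do not claim it.

## 5. The lower bound

We show that deciding whether the maximum equals $1$ is 2EXPTIME-hard already for LTL. We use the fact that 2EXPTIME equals alternating exponential space [14].

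Fix a one-tape alternating machine that uses exponential space and halts on all branches. Give each configuration two successors, possibly equal, with halting configurations repeating forever. On input $x$, write configurations as words of length $N=2^k>|x|+2$, where $k$ is polynomial in $|x|$. Each begins with a marker $\#$ that the head never visits, and the state is written in the scanned cell.

The machine accepts $x$ exactly when there is an *accepting set* of configurations. Such a set contains the initial configuration, no rejecting one, some successor of each existential member, and both successors of each universal member.

**The formula.** The outputs encode a symbol $y$, a choice bit $b$, and counter bits $d_1,\dots,d_k$. The inputs are a choice bit $b'$, an audit bit $z$, and address bits $e_1,\dots,e_k$.

The controller should write successive configurations, one symbol per round. The successor is chosen in the round in which the scanned cell is written: by $b$ if the state is existential, and by $b'$ if it is universal. Put $\ell_j=(y_j,b_j,b'_j)$. Machine steps are local, so there is a fixed function $\Delta$ with the following property. The writing is correct exactly when $y_0\cdots y_N$ is the initial configuration followed by $\#$, and

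$$y_{j+N+1}=\Delta(\ell_j,\ell_{j+1},\ell_{j+2})\quad\text{for all }j\ge0.\tag{3}$$

Let

$$\mathit{hit}=\bigwedge_{i=1}^k\big(d_i\leftrightarrow(\neg z\ \mathsf U\ (z\wedge e_i))\big).$$

This says that the counter equals the address supplied at the next audit, or $0$ if no audit follows. Let $\varphi_x$ state the following.

1. The counter starts at $0$ and increases by $1$ modulo $N$ in each round.
2. The word $y_0\cdots y_N$ is as required, and no symbol contains a rejecting state.
3. For all values $\alpha,\beta,\gamma$ of $\ell$, the following pattern never holds:

$$\mathit{hit}\wedge\neg z\wedge(\ell=\alpha)\wedge\mathsf X(\ell=\beta)\wedge\mathsf{XX}(\ell=\gamma)\wedge\mathsf X\Big((\neg\mathit{hit}\wedge\neg z)\ \mathsf U\ \big(\mathit{hit}\wedge\mathsf X(y\ne\Delta(\alpha,\beta,\gamma))\big)\Big).$$

This formula can be written in polynomial time. For item 1, a bit flips exactly when all lower bits are $1$. For item 2, list the nonblank prefix, then require blanks until the counter next returns to $0$, where $\#$ must appear.

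**If the machine accepts, the maximum is $1$.** Let the controller count and write correctly, staying within an accepting set. Items 1 and 2 hold. Suppose the pattern held in round $j$, with its second hit in round $j'$. There is no audit in $[j,j')$, so $\mathit{hit}$ refers to the same address throughout $[j,j']$. Thus $j'=j+N$, contradicting (3). So $\varphi_x$ holds on every input.

**If the maximum is $1$, the machine accepts.** By Section 4, some transducer satisfies $\varphi_x$ almost surely. Every finite input prefix has positive probability, so it has an extension on which $\varphi_x$ holds. Violations of items 1 and 2 show up in finite prefixes, so these items hold on all inputs.

Suppose (3) failed at some $j$ on an input without audits. Keep that input through round $j+N+1$, and then supply an audit with address $j\bmod N$. Every extension would exhibit the forbidden pattern in round $j$, a contradiction.

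So the transducer writes correctly on all inputs without audits. The configurations written on these inputs include the initial one, no rejecting one, and a successor of each member. They also include both successors of each universal member. Indeed, flipping $b'$ at its scanned cell does not change that configuration, which is determined before its first symbol is written. These configurations therefore form an accepting set.

This completes the proof of the theorem. ∎

## 6. Thresholds and assumptions

The two extensions in [1], and their combination, follow quickly.

**Corollary.** *Let $\theta\in[0,1]$ be rational, and let $\psi$ be an LTL formula over $I$ with $\Pr(\psi)>0$. In doubly exponential time one can decide whether some strategy satisfies $\Pr(Q\ge\theta\mid\psi)=1$. If so, one can compute a transducer that maximizes $\mathbb E[Q\mid\psi]$ among these strategies, together with the maximum. The associated decision problem is 2EXPTIME-complete.*

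*Proof.* Hardness is the case $\theta=0$, $\psi=\mathrm{True}$.

*Removing the assumption.* The number $q=\Pr(\psi)$ does not depend on the strategy, and the theorem applied to $\psi$ computes it. The quality $Q'$ of $\psi\to\varphi$ equals $Q$ when $\psi$ holds, and $1$ otherwise. Therefore

$$\mathbb E[Q']=1-q+q\,\mathbb E[Q\mid\psi],\qquad \Pr(Q'\ge\theta)=1\iff\Pr(Q\ge\theta\mid\psi)=1.$$

Replacing $\varphi$ by $\psi\to\varphi$ thus removes the assumption.

*Enforcing the threshold.* The case $\theta=0$ is the theorem, so let $\theta>0$. In the MDP of Section 4, put $H=\{f:r(f)\ge\theta\}$. Let $Z$ be the set of states from which $H$ can be reached almost surely; it is computed by maximal reachability. Keep only the states in $Z$ and the actions that cannot leave $Z$, and allow stopping only in $H$. Let $v'$ be the value of this restricted problem. A policy that reaches $H$ almost surely stays in $Z$ until it does, so $v'\ge\theta$ on $Z$.

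Suppose a strategy ensures $Q\ge\theta$ almost surely. By (1), almost surely $f_m\in H$ for all large $m$. This remains true after conditioning on any history of positive probability. Hence $f_0\in Z$, and the strategy uses only retained states and actions. Since $r\le v'$ on $H$, the calculation (2) gives $\mathbb E[Q]\le v'(f_0)$.

Conversely, suppose $f_0\in Z$. Since $v'>0$ on $Z$, an optimal memoryless policy stops with positive probability from every state. There are finitely many states, so it stops almost surely, and it does so in $H$. The transducer built from it as in Section 4 has $Q\ge\theta$ almost surely and $\mathbb E[Q]\ge v'(f_0)$. ∎

## References

1. S. Almagor, O. Kupferman. High-quality synthesis against stochastic environments. CSL 2016. arXiv:1608.06567.
2. S. Almagor, U. Boker, O. Kupferman. Formally reasoning about quality. *J. ACM* 63(3), 2016.
3. C. Courcoubetis, M. Yannakakis. Markov decision processes and regular events. ICALP 1990; *IEEE Trans. Automatic Control* 43(10), 1998.
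4. C. Courcoubetis, M. Yannakakis. The complexity of probabilistic verification. *J. ACM* 42(4), 1995.
5. E. M. Hahn, G. Li, S. Schewe, A. Turrini, L. Zhang. Lazy probabilistic model checking without determinisation. CONCUR 2015.
6. E. M. Hahn, M. Perez, S. Schewe, F. Somenzi, A. Trivedi, D. Wojtczak. Good-for-MDPs automata for probabilistic analysis and reinforcement learning. TACAS 2020. arXiv:1909.05081.
7. J. Esparza, J. Křetínský, S. Sickert. A unified translation of linear temporal logic to ω-automata. *J. ACM* 67(6), 2020.
8. D. Lidell, N. Piterman. New translations from LTL with past to LDBA and DPA. arXiv:2610.15479, 2026.
9. C. Baier, S. Klüppelholz, T. Spork. Probabilistic model checking via families of deterministic and unambiguous finite automata. CONCUR 2026. arXiv:2606.21976.
10. M. Y. Vardi, P. Wolper. Reasoning about infinite computations. *Information and Computation* 115(1), 1994.
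11. O. Carton, M. Michel. Unambiguous Büchi automata. *Theoretical Computer Science* 297, 2003.
12. S. Preugschat, T. Wilke. Backward deterministic and weak alternating ω-automata. arXiv:1701.01971, 2017.
13. C. Baier, J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
14. A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *J. ACM* 28(1), 1981.
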